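\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Di}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\sz}{\mathrm{Sz}(\R)}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Scattering beyond the Szeg\H{o} class]{Scattering for one-dimensional Dirac operators beyond the Szeg\H{o} class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modified wave operators for a half-line Dirac operator are shown to exist and to be complete under a spectral condition weaker than Szeg\H{o}'s. It allows the logarithmic integral to diverge on every interval. For a nonincreasing function $v$, all potentials bounded by $v$ have complete wave operators of Dollard type if and only if $\int_t^{t\log t}v^2\,dr\to0$. The critical rate of decay is therefore $(r\log\log r)^{-1/2}$.
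\end{abstract}

\maketitle

\section{Introduction}\label{s1}
\noindent Let $q_1,q_2$ be real locally integrable functions on $\R_+=[0,\infty)$. We study the Dirac operator
$$
\Di_Q: X\mapsto JX'+QX,\qquad J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right),\qquad Q=\left(\begin{smallmatrix}q_1&q_2\\q_2&-q_1\end{smallmatrix}\right),
$$
which is self-adjoint in $L^2(\R_+,\C^2)$ under the boundary condition $X_2(0)=0$. Let $\Psi=(\Psi_1,\Psi_2)$ solve $J\Psi'+Q\Psi=z\Psi$ with $\Psi(0,z)=(1,0)$. The spectral measure $\mu=w\,dx+\mu_s$ of $\Di_Q$ is the measure for which
$$
\F_QX(x)=\frac1{\sqrt\pi}\int_{\R_+}\langle X(r),\Psi(r,x)\rangle_{\C^2}\,dr
$$
is unitary onto $L^2(\mu)$. For the free operator $\Di_0$ it is Lebesgue measure. Put $d\nu_0=dx/(\pi(1+x^2))$. The Szeg\H{o} class $\sz$ is defined by the condition $\log w\in L^1(\nu_0)$. For $\mu\in\sz$, let $D_\mu$ be the outer function in the upper half-plane with $|D_\mu|^2=w$ on $\R$ and $D_\mu(i)>0$.

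Christ and Kiselev \cite{CK} proved that the wave operators for the pair $\Di_Q,\Di_0$ exist if $Q\in L^p$, $1\le p<2$. Denisov \cite{D04} did so for $Q\in L^2$. Bessonov \cite[Theorem 1]{B} showed that the assumption $\mu\in\sz$ suffices for existence and completeness of the strong limits
\begin{equation}\label{old}
\lim_{t\to\mp\infty}e^{it\Di_Q}\Sigma e^{-it\Di_0},
\end{equation}
where $\Sigma$ is multiplication by a suitable rotation matrix $\Sigma(r)$. Bessonov and Denisov \cite{BD} then proved that the existence of such limits forces $\mu\in\sz$.

\medskip

To leave the Szeg\H{o} class, one must therefore enlarge the class of modifiers. Following Dollard \cite{Dol}, we let them depend on the energy:
\begin{equation}\label{wo}
W^m_\pm=\lim_{t\to\mp\infty}e^{it\Di_Q}\,\Sigma\, m_t(\Di_0)\,e^{-it\Di_0},
\end{equation}
where the $m_t$ are unimodular Borel functions on $\R$. Classical long-range scattering theory constructs such modifiers from bounds on the derivatives of the potential, see \cite{Hor}. No such bounds are assumed here.

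Outside $\sz$, the absolutely continuous spectrum need not fill the line. Fix a Borel set $E$ that equals $\{w>0\}$ up to a Lebesgue null set and satisfies $\mu_s(E)=0$. The natural domain of $W^m_\pm$ is $H_E=\F_0^{-1}L^2(E)$, which is the whole space if $w>0$ almost everywhere. We call $W^m_\pm$ complete if they map $H_E$ onto the absolutely continuous subspace of $\Di_Q$.

Put $\Phi_\pm=\Psi_1\mp i\Psi_2$ and $Z_\pm(r)=e^{-r}\Phi_\pm(r,-i)$. For $r>0$ and $x\in\R$, define
\begin{gather*}
\kappa(r)=4e^{-2r}\int_0^r\|\Psi(s,i)\|^2\,ds,\qquad K(r)=\log\kappa(r),\\
P_r(x)=e^{-irx}\bigl(\Phi_+(r,x)\ov{Z_+(r)}-\Phi_-(r,x)\ov{Z_-(r)}\bigr).
\end{gather*}
We call $K$ the entropy function. It can be read off from $\mu$: the number $\kappa(r)/4\pi$ is the supremum of $|f(i)|^2$ over Paley--Wiener functions $f$ with spectrum in $[0,2r]$ and $\|f\|_{L^2(\mu)}\le1$. It is nondecreasing, and the Szeg\H{o}--Krein theorem states that
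\begin{equation}\label{szego}
\lim_{r\to\infty}K(r)=-\int_\R\log w\,d\nu_0,
\end{equation}
see \cite[Section 8]{D06} and \cite[Sections 2.3 and 4]{B}. So $\mu\in\sz$ exactly when $K$ is bounded. Its growth in the opposite case is studied in \cite{Gub}. Our first theorem allows $K$ to be unbounded.

\begin{Thm}\label{t1}
Suppose that there is a function $\ell=\ell(t)\le t/2$ such that, as $t\to+\infty$,
\begin{equation}\label{H}
\ell\to\infty,\qquad K(t)-K(\ell/4)\to0,\qquad \bigl(K(t+\ell)-K(t-\ell)\bigr)\log^2\ell\to0.
\end{equation}
Let $\Sigma(r)$ be the rotation by the angle $-\arg Z_+(r)$, and let $m_t=P_t/|P_t|$, $m_{-t}=\ov{m_t}$ for $t>0$. Then the strong limits \eqref{wo} exist on $H_E$ and are complete. Both equal $\F_Q^{-1}\chi_Ew^{-1/2}\F_0$.

Every $\mu\in\sz$ satisfies \eqref{H}, and in this case $m_t\to D_\mu/|D_\mu|$ locally in measure as $t\to+\infty$. If $q_1=0$, then $\Sigma=I$.
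\end{Thm}

By the last two sentences, the factor $m_t(\Di_0)$ can be removed when $\mu\in\sz$. This gives Theorem 1 of \cite{B}, including its formulas for the limits. The next result determines exactly how much decay of the potential is needed.

\begin{Thm}\label{t2}
For a nonincreasing function $v:\R_+\to\R_+$, the following are equivalent.
\begin{itemize}
\item[$(a)$] $\displaystyle\lim_{t\to\infty}\int_t^{t\log t}v(r)^2\,dr=0$.
\item[$(b)$] For every $Q$ with $\|Q(r)\|\le v(r)$ for large $r$, there are unimodular $m_t$ such that the limits \eqref{wo} with $\Sigma=I$ exist on $H_E$ and are complete.
\end{itemize}
If $(a)$ holds, one can take $m_t(x)=e^{-itx}\Phi_+(t,x)/|\Phi_+(t,x)|$ and $m_{-t}=\ov{m_t}$ for $t>0$.

If $(a)$ fails, there is a potential with $\|Q\|\le v$, $Q(r)\to0$, $\mu_s=0$, and $w>0$ almost everywhere, such that $e^{it\Di_Q}m_t(\Di_0)e^{-it\Di_0}f$ has no limit as $t\to+\infty$ or $t\to-\infty$, for any unimodular $m_t$ and any $f\ne0$.
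\end{Thm}

\begin{Cor}
Complete modified wave operators with $\Sigma=I$ exist whenever $\|Q(r)\|=o\bigl((r\log\log r)^{-1/2}\bigr)$. This is false with $O$ in place of $o$, however small the constant.
\end{Cor}

The potentials covered by Theorem \ref{t2} can violate the Szeg\H{o} condition everywhere. For instance, take $v(r)=((r+2)\log(r+2))^{-1/2}$ in the next statement.

\begin{Prop}\label{p1}
Let $v\notin L^2(\R_+)$ be nonincreasing and tend to zero. There is $Q$ with $\|Q\|\le v$, $\mu_s=0$, and $w>0$ almost everywhere, such that $\log w$ is not integrable on any interval.
\end{Prop}

Together with \cite{D04} and \cite{BD}, this shows that for the limits \eqref{old} the counterpart of $(a)$ is $\int_t^\infty v^2\,dr\to0$. We do not claim that \eqref{H} is necessary for an individual operator. Note also that the negative part of Theorem \ref{t2} concerns modifiers that are functions of $\Di_0$.

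\medskip

Several ingredients come from earlier work. Lemma \ref{l2} is a continuous version of theorems of M\'at\'e, Nevai and Totik \cite{MNT} and Khrushchev \cite{Kh} on orthogonal polynomials. Lemma \ref{l4} uses the Menshov--Rademacher argument, which Denisov and Mohamed \cite{DM} applied to wave operators inside the Szeg\H{o} class; see \cite{DY} for Jacobi matrices. The second half of the block in Section \ref{s52} adapts Denisov's construction \cite{D26} of a potential with small $L^2$-norm and a large intermediate phase. A related logarithmic divergence was found in \cite{MTT}. The first half of the block is built from Landau--Zener crossings \cite{Z}. The changes of unknown used there are of Harris--Lutz type \cite{HL}.

Section \ref{s2} fixes notation and treats the functions $P_r$. In Section \ref{s3} we locate a wave at large times. Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{s4} and \ref{s5}. The Appendix contains the proofs of an ODE lemma and of Proposition \ref{p1}.

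\section{Dirac systems and the entropy function}\label{s2}

\subsection{Notation and standard facts}
We use the unitary coordinates $u_\pm=(X_1\mp iX_2)/\sqrt2$ and put $a=-q_2-iq_1$, so that $|a|=\|Q\|$. We also call $a$ the potential. The vector $\Phi=(\Phi_+,\Phi_-)$ solves $\Di_Q\Phi=z\Phi$, that is,
\begin{equation}\label{ode}
\Phi_+'=iz\Phi_++a\Phi_-,\qquad \Phi_-'=-iz\Phi_-+\bar a\Phi_+,\qquad\Phi_\pm(0,z)=1.
\end{equation}
We have $\Phi_-(r,z)=\ov{\Phi_+(r,\bar z)}$ and $\F_Qu(x)=(2\pi)^{-1/2}\int\langle u(r),\Phi(r,x)\rangle\,dr$. The operator $\Sigma$ of Theorem \ref{t1} multiplies $u_\pm$ by $\gamma^{\pm1}$, where $\gamma=Z_+/|Z_+|$.

Identify $u$ with the function on $\R$ equal to $u_+(r)$ for $r>0$ and to $u_-(-r)$ for $r<0$. Then $\F_0$ is the unitary Fourier transform and $e^{-it\Di_0}$ is the right shift by $t$. The conjugation $X\mapsto\bar X$ commutes with $\Di_Q$, $\Di_0$, $\Sigma$, $\F_Q$, and $\F_0$. It is therefore enough to consider $t\to+\infty$ in both theorems.

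For real $x$, the function $A(r,x)=e^{-irx}\Phi_+(r,x)$ never vanishes and satisfies
\begin{equation}\label{A}
A'=a(r)e^{-2irx}\bar A,\qquad A(0,x)=1.
\end{equation}
We use three standard facts.

\smallskip

\noindent(F1) \emph{Finite speed of propagation:} $\|\chi_{(s+|t|,\infty)}e^{-it\Di_Q}u\|\le\|\chi_{(s,\infty)}u\|$. Indeed, for a bounded increasing smooth step $\eta$ and $u(t)=e^{-it\Di_Q}u$,
$$
\frac d{dt}\int\eta(r-t)|u(t,r)|^2\,dr=-2\int\eta'(r-t)|u_-(t,r)|^2\,dr\le0.
$$
In particular, if $\supp u\subset[0,s]$, then $e^{-it\Di_Q}u$ does not depend on the values of $Q$ beyond $s+|t|+1$.

\smallskip

\noindent(F2) If $|\alpha|^2-|\beta|^2=1$ and $\supp u\subset[0,r]$, then
$$
\int_\R\frac{|\F_Qu(x)|^2\,dx}{|\alpha\Phi_-(r,x)-\beta\Phi_+(r,x)|^{2}}=\|u\|^2.
$$
This holds because the Hermite--Biehler function $\alpha\Phi_-(r,\cdot)-\beta\Phi_+(r,\cdot)$ generates the de Branges space $\F_QL^2([0,r],\C^2)$; see \cite{dB} and \cite[Sections 2.3 and 2.4]{B}.

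\smallskip

\noindent(F3) If $a$ is bounded and compactly supported, then $\mu=|A_\infty|^{-2}dx$, where $A_\infty=A(r,\cdot)$ for large $r$; see \cite{D06}.

\subsection{The functions $P_r$}
By \eqref{ode},
\begin{equation}\label{Z}
Z_+'=aZ_-,\qquad Z_-'=-2Z_-+\bar aZ_+,\qquad Z_\pm(0)=1.
\end{equation}
It follows that $\kappa=|Z_+|^2-|Z_-|^2$ and $\kappa'=4|Z_-|^2$. In particular, $Z_+$ does not vanish and $P_r$ has no real zeros. Put
$$
Y_\pm=Z_\pm/\sqrt\kappa,\qquad p_r=P_r/\sqrt{\kappa(r)},\qquad d\nu=\frac{d\mu}{\pi(1+x^2)}.
$$
Then
\begin{equation}\label{Y}
|Y_+|^2-|Y_-|^2=1,\qquad K'=4|Y_-|^2.
\end{equation}

\begin{Lem}\label{l1}
For $0<s\le r$,
$$
\int P_r\ov{P_s}\,d\nu=\kappa(s),\qquad \int e^{i(r-s)x}P_r\ov{P_s}\,d\nu=e^{s-r}\kappa(s).
$$
In particular, $\|p_r\|_{L^2(\nu)}=1$ and $\|P_r-P_s\|^2_{L^2(\nu)}=\kappa(r)-\kappa(s)$.
\end{Lem}
\begin{proof}
Let $k_r=\sqrt2e^{-r}\chi_{[0,r]}\Phi(\cdot,-i)$, so that $\|k_r\|^2=\kappa(r)$. The derivative of $\Phi_+(\cdot,-i)\ov{\Phi_+(\cdot,x)}-\Phi_-(\cdot,-i)\ov{\Phi_-(\cdot,x)}$ equals $(1-ix)\langle\Phi(\cdot,-i),\Phi(\cdot,x)\rangle$. Hence
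$$
\F_Qk_r(x)=\frac{e^{-irx}\ov{P_r(x)}}{\sqrt\pi(1-ix)}.
$$
The second integral in the lemma is thus $(k_s,k_r)=e^{s-r}\kappa(s)$, and the first is $(e^{-i(r-s)\Di_Q}k_s,k_r)$.

Take a smooth compactly supported $\eta$ equal to $1$ on $[0,r]$, and put $y(t)=(e^{-it\Di_Q}k_s,\eta\Phi(\cdot,-i))$. The vector $\eta\Phi(\cdot,-i)$ belongs to the domain of $\Di_Q$, and (F1) gives $y'=y$ for $0\le t\le r-s$. So the first integral equals $\sqrt2e^{-r}y(r-s)=\sqrt2e^{-s}y(0)=\kappa(s)$.
\end{proof}

\section{Asymptotics of $|p_r|$ and localization of waves}\label{s3}
In this section we assume only that
\begin{equation}\label{N}
K(r+1)-K(r)\to0,\qquad r\to\infty,
\end{equation}
which follows from \eqref{H}. Fix a compact set $F\subset E$ such that $w|_F$ is continuous and positive.

\begin{Lem}\label{l2}
We have $|p_r|\sqrt w\to1$ in $L^2(F,dx)$ as $r\to\infty$.
\end{Lem}
\begin{proof}
For fixed $t\ge0$, Lemma \ref{l1} and \eqref{N} give
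$$
\Bigl|\int e^{itx}|p_r|^2\,d\nu-e^{-t}\Bigr|\le\frac{\|P_{r+t}-P_r\|_{L^2(\nu)}}{\sqrt{\kappa(r)}}\to0.
$$
By L\'evy's continuity theorem, $|p_r|^2d\nu\to d\nu_0$ weakly. Testing on the upper semicontinuous function $\pi(1+x^2)\chi_F$, we get $\limsup\int_F|p_r|^2w\,dx\le|F|$.

Next let $u=\chi_{[0,\delta]}(1,1)$, with $\delta$ so small that $f=\F_Qu$ has no zeros on $F$. By (F1) and the polarized form of (F2), for each fixed $t$ and all large $r$,
$$
\int e^{-itx}|f|^2|p_r|^{-2}\,dx=(e^{-it\Di_Q}u,u)=\int e^{-itx}|f|^2\,d\mu.
$$
So $|f|^2|p_r|^{-2}dx\to|f|^2d\mu$ weakly. Testing on $\chi_F/(w|f|^2)$ and using $\mu_s(F)=0$, we get $\limsup\int_F(|p_r|^2w)^{-1}dx\le|F|$. Thus $y=|p_r|\sqrt w$ satisfies
$$
\int_F(y-1)^2\,dx\le\int_F(y-1/y)^2\,dx=\int_F(y^2+y^{-2}-2)\,dx\to0.\qedhere
$$
\end{proof}

Fix a bounded Borel function $g$ vanishing outside $F$. Constants $C$ below may depend on $g$ and $F$. The wave $u(t)=e^{-it\Di_Q}\F_Q^{-1}(g/\sqrt w)$ has norm $\|g\|=\|g\|_{L^2(\R)}$ and is given by
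$$
u(t,r)=\frac1{\sqrt{2\pi}}\int e^{-itx}\Phi(r,x)g\sqrt w\,dx.
$$
Let $h_r$ be the inverse Fourier transform of $p_rg\sqrt w$. Then
\begin{equation}\label{trace}
h_r(r-t)=u_+(t,r)\ov{Y_+(r)}-u_-(t,r)\ov{Y_-(r)}.
\end{equation}
For every $f\in L^2(\nu)$ we have
\begin{equation}\label{bd}
\|fg\sqrt w\|_{L^1(\R)}+\|fg\sqrt w\|_{L^2(\R)}\le C\|f\|_{L^2(\nu)}.
\end{equation}
In particular, $\|h_r\|_\infty\le C$. By Lemma \ref{l2}, $\|h_r\|_{L^2(\R)}\to\|g\|$.

\begin{Lem}\label{l3}
There are points $s=s(R)\in[R/2,R]$ such that $\int_{|\tau|>2R}|h_s(\tau)|^2\,d\tau\to0$ as $R\to\infty$.
\end{Lem}
\begin{proof}
Since $|\Phi_+|=|\Phi_-|$ for real $x$, relation \eqref{Y} gives
$$
|\Phi_+|\le|p_r|(|Y_+|+|Y_-|)\le|p_r|(1+2|Y_-|).
$$
By Plancherel's theorem in $t$,
$$
\int_\R|u(t,r)|^2\,dt=2\int|\Phi_+(r,x)|^2|g|^2w\,dx\le2(1+2|Y_-(r)|)^2\|h_r\|_2^2.
$$
The left side is bounded for $r\le1$. By \eqref{Y} and \eqref{N}, $\int_1^R|Y_-|^2dr=o(R)$. Hence
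$$
\int_0^R\!\!\int_\R|u|^2\,dt\,dr\le2R\|g\|^2+o(R).
$$
On the other hand, (F1) gives
$$
\int_0^R\!\!\int_{|t|\le R}|u|^2\,dt\,dr\ge2R\|g\|^2-2\int_0^R\|\chi_{(s,\infty)}u(0)\|^2\,ds=2R\|g\|^2-o(R).
$$
Therefore $\int_0^R\int_{|t|>R}|u|^2\,dt\,dr=o(R)$. By Chebyshev's inequality, there is $s\in[R/2,R]$ with $|Y_-(s)|\le1$ and $\int_{|t|>R}|u(t,s)|^2dt=o(1)$. Now apply \eqref{trace}.
\end{proof}

\begin{Lem}\label{l4}
Let $H_r=\sqrt{\kappa(r)}\,h_r$. For $2\le\ell\le t/2$,
$$
\int_{t-\ell}^{t+\ell}|H_r(r-t)-H_t(r-t)|^2\,dr\le C\bigl(\kappa(t+\ell)-\kappa(t-\ell)\bigr)\log^2\ell.
$$
\end{Lem}
\begin{proof}
For an interval $\Delta=[c,d]$, put $H_\Delta=H_d-H_c$ and $\kappa_\Delta=\kappa(d)-\kappa(c)$. By Lemma \ref{l1} and \eqref{bd},
\begin{equation}\label{inc}
\|H_\Delta\|_2^2+\|H_\Delta\|_\infty^2\le C\kappa_\Delta.
\end{equation}
Let $I=[t-\ell,t+\ell]$. By \eqref{inc}, we may replace $H_t$ by $H_{t-\ell}$ in the statement.

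Let $\mathcal P_k$ be the partition of $I$ into $2^k$ equal intervals, and let $n$ be the least integer with $2^n\ge2\ell$. For $r\in I$, let $r'$ be the left endpoint of the interval of $\mathcal P_n$ containing $r$. Then $[t-\ell,r']$ is a union of nonoverlapping intervals, at most one from each $\mathcal P_k$, $k\le n$. Thus
$$
|(H_r-H_{t-\ell})(r-t)|\le\sum_{k=0}^n\Bigl(\sum_{\Delta\in\mathcal P_k}|H_\Delta(r-t)|^2\Bigr)^{1/2}+\|H_{[r',r]}\|_\infty.
$$
By \eqref{inc}, each of the $n+2$ terms on the right has norm at most $C\sqrt{\kappa_I}$ in $L^2(I,dr)$. For the last term we use that the intervals of $\mathcal P_n$ have length at most $1$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}
By Lusin's theorem, the functions $g$ of Section \ref{s3} are dense in $L^2(E)$. The operators under the limit in \eqref{wo} are unitary. So it suffices to show that, for such $g$,
\begin{equation}\label{goal}
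\|u(t)-\Sigma m_t(\Di_0)e^{-it\Di_0}\F_0^{-1}g\|\to0,\qquad t\to+\infty.
\end{equation}
Completeness then follows from the formula for the limit.

Take $s\in[\ell/4,\ell/2]$ from Lemma \ref{l3} with $R=\ell/2$. By Lemma \ref{l1} and \eqref{H},
$$
\|p_t-p_s\|^2_{L^2(\nu)}=2-2\sqrt{\kappa(s)/\kappa(t)}\to0.
$$
So $\|h_t-h_s\|_2\to0$ by \eqref{bd}, and $\int_{|\tau|>\ell}|h_t|^2d\tau\to0$. Put $I_t=[t-\ell,t+\ell]$ and $f_t=(\chi_{I_t}h_t(\cdot-t),0)$. Using Lemma \ref{l2}, we obtain
\begin{equation}\label{free}
\F_0f_t=e^{-itx}p_tg\sqrt w+o(1)=e^{-itx}m_tg+o(1)\quad\text{in }L^2(\R).
\end{equation}
By \eqref{H}, $\kappa(r)/\kappa(t)\to1$ uniformly for $r\in I_t$. Lemma \ref{l4} and \eqref{H} then give
$$
\int_{I_t}|h_r(r-t)-h_t(r-t)|^2\,dr\to0.
$$
Since $Y_+=\gamma|Y_+|$ and $0\le|Y_+|-1\le|Y_-|$, formula \eqref{trace} shows that
$$
|\ov{\gamma(r)}u_+(t,r)-h_r(r-t)|\le2|Y_-(r)|\,|u(t,r)|.
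$$
Recall that $\|h_t\|_\infty\le C$, and that $4\int_{I_t}|Y_-|^2dr=K(t+\ell)-K(t-\ell)\to0$. Hence
$$
(u(t),\Sigma f_t)=\int_{I_t}h_r(r-t)\ov{h_t(r-t)}\,dr+o(1)=\|g\|^2+o(1).
$$
As $\|u(t)\|=\|g\|$ and $\|f_t\|\to\|g\|$, we conclude that
\begin{equation}\label{main}
\|u(t)-\Sigma f_t\|\to0.
\end{equation}
Together with \eqref{free}, this proves \eqref{goal}.

Now let $\mu\in\sz$. Then $K$ is bounded, and \eqref{H} holds for any $\ell(t)$ that tends to infinity slowly enough. The function $\ov{p_r}$ is the restriction to $\R$ of
$$
e^{irz}\bigl(Y_+(r)\Phi_-(r,z)-Y_-(r)\Phi_+(r,z)\bigr).
$$
This entire function is bounded in the upper half-plane and equals $\sqrt{\kappa(r)}$ at $z=i$. By the Poisson formula, Lemma \ref{l1}, and \eqref{szego},
$$
\int|\ov{p_r}D_\mu-1|^2\,d\nu_0\le2-2\sqrt{\kappa(r)}\,D_\mu(i)\to0.
$$
So $m_t\to D_\mu/|D_\mu|$ locally in measure. Finally, if $q_1=0$, then $a$ is real, and $Z_+>0$ by \eqref{Z}. Hence $\Sigma=I$. \qed

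\section{Proof of Theorem \ref{t2}}\label{s5}

\subsection{Sufficiency}\label{s51}
Assume $(a)$. Since $v$ is nonincreasing, $rv(r)^2\to0$. The function $b=Z_-/Z_+$ satisfies $|b|<1$ for $r>0$, and by \eqref{Z},
\begin{equation}\label{b}
b'=-2b+\bar a-ab^2,\qquad K'=\frac{4|b|^2}{1-|b|^2},\qquad|\gamma'|\le|ab|.
\end{equation}
Thus $|b|'\le-2|b|+2v$ for large $r$. Integration over $[r/2,r]$ gives $|b(r)|\le e^{-r}+v(r/2)$.

Take $\ell=t/\log^3t$. For large $t$, the interval $[\ell/8,t]$ is covered by four intervals $[s,s\log s]$ with $s\ge\ell/8$. So $K(t)-K(\ell/4)\to0$ by $(a)$. On $I_t$ we have $K'+|\gamma'|=o(1/t)$, so the oscillations of $K$ and $\gamma$ on $I_t$ are $o(\log^{-3}t)$. Hence \eqref{H} holds, and \eqref{free}, \eqref{main} give
$$
\F_0u(t)=e^{-itx}\gamma(t)m_tg+o(1).
$$
Finally, $\gamma(t)p_t=|Y_+|e^{-itx}(\Phi_+-\bar b\Phi_-)$ at $r=t$, and $b(t)\to0$. So $\gamma(t)m_t-A(t,\cdot)/|A(t,\cdot)|\to0$ uniformly. This proves $(b)$ with the stated modifier.

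For $\psi\in L^2(\R_+,\C^2)$, put $G(\psi)=|\F_Q\psi|\sqrt w\in L^2(\R)$. If $a$ is bounded and compactly supported, then (F3) and what we have just proved imply
\begin{equation}\label{mod}
|\F_0e^{-it\Di_Q}\psi|\to G(\psi)\quad\text{in }L^2(\R),\qquad t\to+\infty.
\end{equation}

\subsection{The building block}\label{s52}
Assume that $(a)$ fails. It still fails for $\tilde v=\min(v,(1+r)^{-1/2})$. Indeed, either $\tilde v=v$ for large $r$, or $v(s)>(1+s)^{-1/2}$ for arbitrarily large $s$, and then $\int_{s/2}^s\tilde v^2dr\ge1/3$. We may therefore assume that $v\le(1+r)^{-1/2}$ and that
$$
\int_T^{T\log T}v^2\,dr\ge c_*
$$
for some $c_*\in(0,1)$ along a sequence $T\to\infty$.

\begin{Prop}\label{p2}
There is $c>0$ with the following property. Let $a^0$ be a bounded compactly supported potential and let $\xi\in\R$. Then there is a sequence of compactly supported potentials $a$ and times $t\to+\infty$, with $|a-a^0|\le v$ and $\inf\supp(a-a^0)\to\infty$, along which $w\to w^0$ locally in measure and
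$$
\|G(\psi)-G^0(\psi)\|\to0,\qquad\bigl\||\F_0e^{-it\Di_Q}\psi|-G^0(\psi)\bigr\|\to c\,\|G^0(\psi)\|_{L^2[\xi,\xi+1]}
$$
for every compactly supported $\psi$. Here $Q,w,G$ refer to $a$, and $w^0,G^0$ refer to $a^0$.
\end{Prop}

The perturbation $a-a^0$ has two halves, and each reflects almost nothing. The first turns a wave into a train of echoes. At one particular time, the second has reversed the sign of the first echo and left the others unchanged. We need the following lemma, which is proved in the Appendix.

\begin{Lem}\label{l5}
For $0\le\alpha\le1$, every solution of $B'(s)=\alpha e^{is^2}\ov{B(s)}$ satisfies
$$
B(s)=|s|^{i\alpha^2/2}B_\pm\bigl(1+O(\alpha/|s|)\bigr),\qquad\pm s\ge1,
$$
for some $B_\pm\in\C$, with an absolute implied constant. Moreover,
$$
B_+=\sqrt{1+|\rho(\alpha)|^2}\,B_-+\rho(\alpha)\ov{B_-},
$$
where $\rho$ is continuous and $|\rho(\alpha)|/\alpha\to\sqrt\pi$ as $\alpha\to0$.
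\end{Lem}

\noindent{\bf Proof of Proposition \ref{p2}.} The substitution $u_\pm\mapsto e^{\pm i\xi r}u_\pm$ multiplies the potential by a unimodular function and shifts the energy by $\xi$. So we may take $\xi=0$. All limits below are taken along the sequence $T\to\infty$.

\medskip

\emph{Step 1: parameters.} Let $N=\lfloor(\log T)^{1/10}\rfloor$. The integral of $v^2$ over one of the intervals $[TN^{j-1},TN^j]$, $1\le j\le11$, is at least $c_*/11$. The points of this interval where $rv(r)^2<1/N$ contribute at most $(\log N)/N$. So it contains a point $2R$ such that
\begin{equation}\label{R}
2Rv(2R)^2\ge1/N,\qquad\int_{2R/N}^{2R}v^2\,dr\ge c_*/12.
\end{equation}
Put
$$
L=\frac R{4N^2},\qquad\ell=\frac L{2N^2},\qquad M=\lceil e^{N^7}\rceil,\qquad\varepsilon=\frac{2\pi}{\log M},\qquad t=R+2\ell+2L.
$$
Then $M,N=R^{o(1)}$ and $L,\ell=R^{1-o(1)}$.

By monotonicity and \eqref{R}, the integral of $v^2$ over $[NL,N^2L]=[R/(4N),R/4]$ is at least $c_*/96$. Hence $\sum_{N\le k<N^2}Lv((k+1)L)^2\ge c_*/100$ for large $T$. Put $\sigma=c_*/400$, and choose $\vartheta\in(0,1]$ so that the numbers
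$$
\rho_k=\vartheta\sqrt{L/2}\;v((k+1)L),\qquad N\le k<N^2,
$$
satisfy $\sum\rho_k^2=2\sigma$. They are nonincreasing, and $\rho_k^2\le1/N$. By Lemma \ref{l5}, there are $\alpha_k\in(0,\rho_k]$ with $|\rho(\alpha_k)|=\rho_k$, and $\pi\alpha_k^2=(1+o(1))\rho_k^2$ uniformly in $k$.

\medskip

\emph{Step 2: the first half.} For $N\le k<N^2$, put $\lambda_k=L/2+k\ell\in[L/2,L]$ and
$$
a(r)=\alpha_k\lambda_k^{-1/2}\exp\bigl(i(r-kL)^2/\lambda_k+i\theta_k\bigr),\qquad kL\le r<kL+\lambda_k.
$$
The real number $\theta_k$ is chosen so that $\rho(\alpha_k)\lambda_k^{i\alpha_k^2/2}e^{i\theta_k}=\rho_k$. On these intervals $|a|\le v$. Elsewhere on $[0,R)$ put $a=a^0$. For large $T$ we have $\supp a^0\subset[0,NL)$, and $a=0$ on $(R/4,R)$.

Let $A^0$ be the function $A_\infty$ for $a^0$, and define
$$
\zeta(x)=e^{i(2Lx+\ell x^2)},\qquad y(x)=\frac\sigma\pi\log\Bigl|\frac{1-x}x\Bigr|,\qquad S(z)=\exp\Bigl(-\sigma\frac{1+z}{1-z}\Bigr).
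$$
Let $S_R=S(\zeta)$ on $(0,1)$ and $S_R=1$ elsewhere. This function is unimodular almost everywhere. We claim that
\begin{equation}\label{split}
A(R,\cdot)/A^0-e^{iy}S_R\to0\quad\text{locally in measure.}
\end{equation}

On the $k$-th interval, use the variable $s=(r-kL-\lambda_kx)/\sqrt{\lambda_k}$. It runs from $-\sqrt{\lambda_k}\,x$ to $\sqrt{\lambda_k}(1-x)$. With $\omega=e^{-iLx^2/2}$, equation \eqref{A} becomes
$$
dA/ds=\alpha_ke^{is^2}\,e^{i\theta_k}\omega\zeta^{-k}\,\bar A.
$$
After multiplication of $A$ by a unimodular constant, this is the equation of Lemma~\ref{l5}. Write $A_k=A(kL,x)$.

If $x$ lies in a compact subset of $\R\setminus[0,1]$, then $s$ does not change sign and $1/|s|=O(L^{-1/2})$. So
$$
A_{k+1}=\Bigl|\frac{1-x}{x}\Bigr|^{i\alpha_k^2/2}A_k\bigl(1+O(L^{-1/2})\bigr).
$$
Multiplying these relations gives \eqref{split} outside $[0,1]$.

Now let $x$ lie in a compact subset of $(0,1)$. Lemma \ref{l5} and the choice of $\theta_k$ give
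\begin{align*}
A_{k+1}&=\sqrt{1+\rho_k^2}\,\Bigl(\frac{1-x}x\Bigr)^{\frac{i\alpha_k^2}2}A_k+\rho_k\bigl(x(1-x)\bigr)^{\frac{i\alpha_k^2}2}\omega\zeta^{-k}\bar A_k+O(L^{-1/2})|A_k|\\
&=A_k+\rho_k\omega\zeta^{-k}\bar A_k+\frac{\rho_k^2}2\Bigl(1+\frac{iy}\sigma\Bigr)A_k+\bigl(o(\rho_k^2)+O(L^{-1/2})\bigr)|A_k|.
\end{align*}
Fix $\delta>0$ and suppose that $|1-\zeta(x)|\ge\delta$. Put $\rho_{N^2}=0$ and
$$
C_k=A_k-\rho_k\omega\frac{\zeta^{1-k}}{1-\zeta}\bar A_k.
$$
The terms of first order in $\rho_k$ cancel, and we find
$$
\frac{C_{k+1}}{C_k}=1+\frac{\rho_k^2}2\Bigl(\frac{iy}\sigma-\frac{1+\zeta}{1-\zeta}\Bigr)+o(\rho_k^2)+O\bigl(\rho_k-\rho_{k+1}+L^{-1/2}\bigr).
$$
The error terms have sum $o(1)$. Since $C_N=A^0(1+o(1))$ and $C_{N^2}=A(R,x)$, we get $A(R,x)/A^0=e^{iy}S(\zeta)+o(1)$. The set $\{x\in(0,1):|1-\zeta(x)|<\delta\}$ has measure $O(\delta)$, so \eqref{split} follows.

\medskip

\emph{Step 3: the second half.} Put $r_j=R+2\ell j/M$, $x_j=1-j/M$, and $\alpha_*^2=\varepsilon N/(2\ell)$. For $0\le j<M$, define
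$$
a(r)=\alpha_*e^{2ix_jr},\qquad r_j\le r\le r_j+\frac{2\ell}{MN},
$$
and put $a=0$ elsewhere on $[R,\infty)$. In particular, $a=0$ on $\Delta_j=(r_j+\frac{2\ell}{MN},\,r_{j+1})$. By \eqref{R}, $\alpha_*^2\le8\pi/(N^2R)\le v(2R)^2$ for large $T$. So $|a|\le v$ on $[R,\infty)$.

Let $\Omega=\{x:\dist(Mx,\mathbb Z)\ge1/N\}$. Its complement has measure $o(1)$ in every bounded interval. Take $x\in\Omega$. On the $j$-th interval of the support, put $\eta=x-x_j$, so that $|\eta|\ge1/(MN)$. By \eqref{A}, the function
\begin{equation}\label{HLs}
C=A+\frac{\alpha_*e^{-2i\eta r}}{2i\eta}\bar A\qquad\text{satisfies}\qquad C'=-\frac{i\alpha_*^2}{2\eta}A.
\end{equation}
Here $A=C(1+O(R^{-1/2+o(1)}))$, and the integral of $\alpha_*^2$ over the interval is $\varepsilon/M$. Passing through $j+1\le M$ such intervals, we obtain
\begin{equation}\label{flip}
\frac{A(r,x)}{A(R,x)}=e^{i\varphi_j(x)}+O(R^{-1/3}),\qquad\varphi_j(x)=\frac\varepsilon{2M}\sum_{k=0}^j\frac1{x_k-x},
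\end{equation}
for $r\in\Delta_j$ and $x\in\Omega$. The case $j=M-1$ describes $A_\infty$.

Let $x\in\Omega$ stay in a compact subset of $(0,1)$, and write $x=x_j-\tau/M$ with $1/N\le\tau\le1-1/N$. Then
$$
\varphi_j(x)=\frac\varepsilon2\sum_{n=0}^j\frac1{n+\tau},\qquad\varphi_j(x)-\varphi_{M-1}(x)=\frac\varepsilon2\sum_{n=1}^{M-1-j}\frac1{n-\tau}.
$$
Both sums equal $\log M+O(N)$, and $\varepsilon N\to0$. Therefore
\begin{equation}\label{pi}
\varphi_j(x)=\pi+o(1),\qquad\varphi_{M-1}(x)=o(1).
\end{equation}
On compact subsets of $\R\setminus[0,1]$ we have $\varphi_{M-1}=O(\varepsilon)$. Thus \eqref{split} remains true with $A_\infty$ in place of $A(R,\cdot)$. By (F3), $w\to w^0$ locally in measure.

\medskip

\emph{Step 4: the wave at time $t$.} Define unitary operators from $L^2(\R)$ onto $L^2(\R_+,\C^2)$ by
$$
Ug=e^{-it\Di_Q}\F_Q^{-1}(\ov{A_\infty}g),\qquad U_0g=e^{-it\Di_0}\F_0^{-1}g.
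$$
We regard $Ug$ and $U_0g$ as functions on $\R$, as in Section \ref{s2}. Then $U_0g(r)=(2\pi)^{-1/2}\int e^{i(r-t)x}g\,dx$.

If $a=0$ on an interval $I\subset\R_+$, then $A(r,\cdot)=A_I$ does not depend on $r\in I$, and $Ug=U_0(gA_I/A_\infty)$ on $I$. If $\|\tilde g\|=\|g\|$, then $\|Ug-U_0\tilde g\|^2=2\operatorname{Re}(U_0\tilde g-Ug,U_0\tilde g)$. Splitting this inner product between $I$ and $\R\setminus I$ gives
\begin{equation}\label{sat}
\|Ug-U_0\tilde g\|^2\le4\|g\|\bigl(\|gA_I/A_\infty-\tilde g\|+\|U_0\tilde g\|_{L^2(\R\setminus I)}\bigr).
\end{equation}
We claim that, for fixed $f$ and $n$,
\begin{equation}\label{echo}
\begin{aligned}
Uf&=U_0f+o(1),&&f\in L^2(\R),\\
U(\zeta^nf)&=U_0(\zeta^nf)+o(1),&&f\in L^2(0,1),\quad n\ge2,\\
U(\zeta f)&=-U_0(\zeta f)+o(1),&&f\in L^2(0,1).
\end{aligned}
\end{equation}
The first relation follows from \eqref{sat} with $I=(R+2\ell,\infty)=(t-2L,\infty)$, where $A_I=A_\infty$. For the other two we may assume that $f\in C_c^\infty(0,1)$.

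Let $n\ge2$. We have $\|(r-t+2nL)U_0(\zeta^nf)\|=\|(e^{in\ell x^2}f)'\|=O(\ell)=o(L)$. So, up to $o(1)$, the function $U_0(\zeta^nf)$ is supported where $|r-t+2nL|\le L$. For large $T$ this set lies in $I=(R/4,R)$. By \eqref{flip} and \eqref{pi}, $A_I/A_\infty\to1$ uniformly on $\Omega\cap\supp f$. Now apply \eqref{sat} with $g=\tilde g=\chi_\Omega\zeta^nf=\zeta^nf+o(1)$.

For the last relation, take a function $0\le\beta\le1$ with $|\beta'|\le N$ that equals $1$ on $[3/N,1-3/N]$ and vanishes outside $[2/N,1-2/N]$. Put
$$
f_j(x)=f(x)\beta(M(x_j-x)),\qquad\tilde f_j=f_je^{i(\varphi_j-\varphi_{M-1})}.
$$
These functions have supports in $\Omega$ that are disjoint for different $j$. We have $\sum f_j=f+o(1)$ in $L^2$, and $\sum\tilde f_j=-f+o(1)$ by \eqref{pi}. Also $|\tilde f_j|+|\tilde f_j'|\le R^{o(1)}$.

The phase in the integral defining $U_0(\zeta\tilde f_j)(r)$ is $(r-t)x+2Lx+\ell x^2$. Its derivative in $x$ is $r-R-2\ell(1-x)$. For $x\in\supp f_j$ and $r\notin\Delta_j$, this derivative has modulus at least
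$$
d(r)=\frac{2\ell}{MN}+\dist(r,\Delta_j).
$$
One integration by parts gives $|U_0(\zeta\tilde f_j)(r)|\le R^{o(1)}/d(r)$. Hence
$$
\|U_0(\zeta\tilde f_j)\|_{L^2(\R\setminus\Delta_j)}\le R^{-1/2+o(1)}.
$$
By \eqref{flip} and \eqref{sat} with $I=\Delta_j$, we get $\|U(\zeta f_j)-U_0(\zeta\tilde f_j)\|=O(R^{-1/6})$ uniformly in $j$. Summing over the $M=R^{o(1)}$ values of $j$ completes the proof of \eqref{echo}.

\medskip

\emph{Step 5: conclusion.} Let $\psi$ have compact support. For large $T$, the function $\F_Q\psi$ is the same as for $a^0$. Put $g=e^{iy}\F_Q\psi/\ov{A^0}$ and $g_R=\F_Q\psi/\ov{A_\infty}$. Then $g$ does not depend on $T$, and
$$
|g|=G^0(\psi),\qquad|g_R|=G(\psi),\qquad e^{-it\Di_Q}\psi=Ug_R.
$$
By Step 3, $g_R\ov{S_R}\to g$ locally in measure. All these functions have norm $\|\psi\|$, so the convergence holds in $L^2(\R)$. In particular, $G(\psi)\to G^0(\psi)$.

For $h\in L^1(0,1)$ and an integer $n\ne0$ we have $\int_0^1h\zeta^n\,dx\to0$, by approximation and integration by parts. Consequently
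\begin{equation}\label{eq}
\int_0^1h\,\Xi(\zeta)\,dx\to\int_0^1h\,dx\cdot\int_\T\Xi(z)\,\frac{|dz|}{2\pi}
\end{equation}
for every bounded function $\Xi$ on the unit circle $\T$ that is continuous on $\T\setminus\{1\}$.

Write $S(z)=\sum_{n\ge0}c_nz^n$, where $c_1=-2\sigma e^{-\sigma}$. By \eqref{eq}, the squared norm in $L^2(0,1)$ of $g\cdot\bigl(S(\zeta)-\sum_{n\le n_0}c_n\zeta^n\bigr)$ tends to $\|g\|^2_{L^2(0,1)}\sum_{n>n_0}|c_n|^2$. Apply \eqref{echo} to the terms with $n\le n_0$, and then let $n_0\to\infty$. This gives
$$
\F_0e^{-it\Di_Q}\psi=e^{-itx}g\cdot\bigl(S_R-2c_1\zeta\chi_{(0,1)}\bigr)+o(1).
$$
By \eqref{eq} again, the proposition holds with
$$
c^2=\int_\T\bigl(|S(z)-2c_1z|-1\bigr)^2\,\frac{|dz|}{2\pi}.
$$
This number is positive, because $S(z)-2c_1z=1-4\sigma e^{-\sigma}\in(0,1)$ at $z=-1$. \qed

\subsection{Necessity}\label{s53}
Let $\{\psi_m\}$ be a dense sequence of compactly supported vectors. Let $\{\xi_j\}$ be a sequence of integers in which every integer occurs infinitely often. We construct compactly supported potentials $a_j$ with $|a_j|\le v$, starting from $a_0=0$. The corresponding objects are denoted by $\Di_j,w_j,G_j$.

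Given $a_{j-1}$, use \eqref{mod} to choose $t_j'>j$ such that
$$
\bigl\||\F_0e^{-it_j'\Di_{j-1}}\psi_m|-G_{j-1}(\psi_m)\bigr\|\le2^{-j},\qquad m\le j.
$$
Then use Proposition \ref{p2} to choose $a_j$ and $t_j>j$ such that, for $m\le j$,
\begin{gather}
\bigl|\{x\in[-j,j]:|w_j/w_{j-1}-1|>2^{-j}\}\bigr|+\|G_j(\psi_m)-G_{j-1}(\psi_m)\|\le2^{-j},\label{glue}\\
\bigl\||\F_0e^{-it_j\Di_j}\psi_m|-G_{j-1}(\psi_m)\bigr\|\ge c\,\|G_{j-1}(\psi_m)\|_{L^2[\xi_j,\xi_j+1]}-2^{-j}.\notag
\end{gather}
We place the support of $a_j-a_{j-1}$ to the right of $\supp a_{j-1}$. By (F1), we can place it so far out that it does not affect the evolution of $\psi_1,\dots,\psi_j$ for $|t|\le\max(t_1,\dots,t_{j-1},t_1',\dots,t_j')$.

Let $Q$ correspond to $a=\lim a_j$. Then $\|Q\|\le v$ and $Q(r)\to0$. By \eqref{glue} and the Borel--Cantelli lemma, $w_j$ converges almost everywhere to a finite positive function $w$. Moreover, $G_j(\psi_m)\to|\F_Q\psi_m|\sqrt w$ in $L^2(\R)$. Hence, for every $t$,
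$$
(e^{-it\Di_Q}\psi_m,\psi_m)=\lim_{j\to\infty}(e^{-it\Di_j}\psi_m,\psi_m)=\int e^{-itx}|\F_Q\psi_m|^2w\,dx.
$$
The functions $\F_Q\psi_m$ are entire and form a dense set in $L^2(\mu)$. It follows that $\mu=w\,dx$.

Put $\delta(t,\psi)=\bigl\||\F_0e^{-it\Di_Q}\psi|-G(\psi)\bigr\|$. The times $t_j'$ and $t_j$ show that
$$
\liminf_{t\to+\infty}\delta(t,\psi)=0,\qquad\limsup_{t\to+\infty}\delta(t,\psi)\ge c\sup_{\xi\in\mathbb Z}\|G(\psi)\|_{L^2[\xi,\xi+1]}
$$
for $\psi=\psi_m$. These relations extend to all $\psi$, since $\delta(t,\cdot)$ and $G$ are Lipschitz uniformly in $t$. As $\|G(\psi)\|=\|\psi\|$, the function $|\F_0e^{-it\Di_Q}\psi|$ has no limit in $L^2(\R)$ unless $\psi=0$.

Suppose now that $e^{it\Di_Q}m_t(\Di_0)e^{-it\Di_0}f\to\psi$ for some unimodular $m_t$. Then $|\F_0e^{-it\Di_Q}\psi|\to|\F_0f|$ in $L^2(\R)$. Hence $\psi=0$ and $f=0$. Theorem \ref{t2} is proved. \qed

\section{Appendix}

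\noindent{\bf Proof of Lemma \ref{l5}.} Let $B\not\equiv0$. For $|s|\ge1$ put $C=B-\alpha e^{is^2}\bar B/(2is)$. Then $|C-B|\le\alpha|B|/(2|s|)\le|B|/2$, and
$$
C'=\frac{i\alpha^2}{2s}B+\frac{\alpha e^{is^2}}{2is^2}\bar B=\Bigl(\frac{i\alpha^2}{2s}+O\Bigl(\frac\alpha{s^2}\Bigr)\Bigr)C.
$$
Integration gives the first assertion.

For $s\ge0$, write $B(s)=c_sB(-s)+d_s\ov{B(-s)}$, with $c_s,d_s$ independent of $B$. The flow preserves area in $\C$, so $|c_s|^2-|d_s|^2=1$. The inverse relation is therefore $B(-s)=\bar c_sB(s)-d_s\ov{B(s)}$. The function $iB(-s)$ is also a solution, which gives $B(-s)=c_sB(s)-d_s\ov{B(s)}$. Hence $c_s$ is real, and $c_s=\sqrt{1+|d_s|^2}$ by continuity.

By the first assertion, $s^{-i\alpha^2}d_s=\rho(\alpha)+O(\alpha/s)$ for some number $\rho(\alpha)$, and the formula for $B_+$ holds. As a uniform limit of continuous functions, $\rho$ is continuous. For fixed $s$ we have $d_s=\alpha\int_{-s}^se^{i\tau^2}d\tau+O(\alpha^3)$. Letting $\alpha\to0$ and then $s\to\infty$, we get $|\rho(\alpha)|/\alpha\to\sqrt\pi$. \qed

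\medskip

\noindent{\bf Proof of Proposition \ref{p1}.} Replacing $v(r)$ by $\int_r^{r+1}v$, we may assume that $v$ is Lipschitz. Let $a^0$ be bounded and compactly supported, let $\xi\in\R$, and let $n>0$. Put
$$
a=a^0+v(r)e^{2i\xi r}\chi_{[R,R']},\qquad\text{where}\quad\int_R^{R'}v^2\,dr=n(1+\xi^2),
$$
and let $R\to\infty$.

Define $C$ on $[R,R']$ as in \eqref{HLs}, with $v$ in place of $\alpha_*$ and $\eta=x-\xi$. For $|\eta|\ge\delta>0$ and large $R$ we have $C'/C=-iv^2/(2\eta)+O_\delta(v^3+|v'|)$. So $w/w^0\to1$ uniformly on $\{|x-\xi|\ge\delta\}$. As in Step 5 above, $G(\psi)\to G^0(\psi)$ in $L^2(\R)$ for compactly supported $\psi$.

By \eqref{b}, $\sup_{r\ge R}|b|\to0$. On $[R,R']$, the function $\tilde b=b-\bar a/(2-2i\xi)$ satisfies $\tilde b'=-2\tilde b-ab^2+O(|v'|)$. So $\|\tilde b\|_{L^2[R,R']}\to0$. Beyond $R'$ we have $b'=-2b$. Hence $K(\infty)-K(R)\to n$ by \eqref{b}, and \eqref{szego} gives
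$$
\int_{|x-\xi|<\delta}\log(w/w^0)\,d\nu_0\to-n.
$$
Since $n$ is arbitrary, we can make $\int_{\xi-\delta}^{\xi+\delta}\log^-w\,dx$ as large as we please, while changing $w$ arbitrarily little in measure.

Let $\{I_j\}$ list every interval with rational endpoints infinitely often. Construct $a_j$ inductively as in Section \ref{s53}, so that \eqref{glue} holds and $\int_{I_j}\log^-w_j\,dx\ge j$. As there, the limit potential has $\mu=w\,dx$ with $w>0$ almost everywhere. The function $\log^-w_j$ is bounded on $I_j$ by some number $M_j$. If the later steps change the density little enough in measure, then $\int_{I_j}\min(\log^-w,M_j)\,dx\ge j-1$ for all $j$. So $\log w$ is not integrable on any interval. \qed

\end{document}
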